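# A direct proof of the Tian–Viaclovsky compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the compactness theorem of Tian and Viaclovsky for critical metrics in dimension four. The main difficulty is an upper bound on the volume of balls. We obtain it by adding two integral formulas for the distance to a finite set. The resulting bound is linear in the curvature energy, and the same inequality identifies the tangent cones of the limit. We also correct one clause of the original statement, which fails for manifolds with several ends.

## 1. Introduction

### The theorem

The manifolds $M$ and $M_i$ are complete, connected and four-dimensional. A metric is *critical* if it

- (a) is half-conformally flat with constant scalar curvature, or
- (b) has harmonic curvature, or
- (c) is Kähler with constant scalar curvature.

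The Sobolev constant $C_S$ is the best constant in
$$\|f\|_4\le C_S\|\nabla f\|_2+\operatorname{Vol}(M)^{-1/4}\|f\|_2 \tag{1.1}$$
for compactly supported Lipschitz $f$. The last term is omitted if $M$ is noncompact.

An *orbifold* has finitely many singular points. Near each, it is the quotient of a smooth metric on a ball by a finite group $\Gamma\subset SO(4)$ acting freely on $S^3$. A *multi-fold* is a connected space obtained from finitely many connected orbifolds, its *pieces*, by finitely many identifications of points. It is *ALE of order $\tau$* if, outside a compact set, it is a finite union of regions $\{|x|>b\}/\Gamma$ on which $\partial^k(g-\delta)=O(|x|^{-\tau-k})$ for all $k\ge0$. Convergence means pointed Gromov–Hausdorff convergence that is smooth away from a finite set, with no volume concentrating at that set; see §4.

**Theorem 1.** *Let $(M_i,g_i,p_i)$ be critical, with*
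$$C_S\le C_1,\qquad \int_{M_i}|Rm|^2\le\Lambda,\qquad \operatorname{Vol}(M_i)\ge\lambda>0 .$$
*After passing to a subsequence, the following hold.*

1. *The sequence converges to a pointed critical multi-fold $(X,g,p)$.*
2. *If a piece of $X$ is compact, it is the only piece. In particular, $X$ does not split off a compact orbifold.*
3. *If $X$ is noncompact, it is ALE of every order $\tau<2$.*
4. *If $b_1(M_i)=0$, then $X$ is an orbifold, unless $X$ and all $M_i$ with $i$ large have more than one end.*
5. *In case (c), $X$ is a Kähler orbifold.*

This is [TV2, Theorem 1.1] with two changes. The bound on $b_1(M_i)$ is dropped, as in [TV3]. The exception in (4), which never arises for closed manifolds, is added. Without it, (4) is false.

**Example.** On $\mathbb R^4\setminus\{0\}$ consider the Schwarzschild metrics $g_m=\varphi^2\delta$, where $\varphi=1+m^2|x|^{-2}$. They are complete, conformally flat and scalar-flat, and $b_1=0$. They are mutually homothetic and have finite $\int|Rm|^2$. Since $\varphi$ is harmonic,
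$$\int|\nabla f|^2dV_{g_m}=\int|\nabla(\varphi f)|^2dx,\qquad \int f^4dV_{g_m}=\int(\varphi f)^4dx ,$$
so the Euclidean Sobolev inequality holds. The inversion $x\mapsto m^2x/|x|^2$ is an isometry. As $m\to0$, with base points on $|x|=m$, the limit is two copies of $\mathbb R^4$ joined at their origins. This is not an orbifold.

### Earlier proofs

Tian and Viaclovsky obtain the upper volume bound in two stages. In [TV1] they prove Euclidean volume growth for one fixed noncompact space, by a geometric and topological analysis of annuli. In [TV2] they make the bound uniform by repeated blow-up and contradiction. In [TV3] they remove the Betti number hypothesis using Carron's finiteness theorem for $L^2$ cohomology. Anderson [An] gives a treatment with the same two stages, under volume noncollapsing, with $C^0$ metrics at the singular points. Recent applications such as [ZZ] still rely on these arguments.

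Curvature decay and smoothness at singular points are proved in [TV1, TV2] by a refined Kato inequality, Moser iteration, Uhlenbeck's gauge argument and the coordinates of [BKN]. Streets [St] and Ache–Viaclovsky [AV] use instead the gauge-fixing method of Cheeger–Tian [CT], and cover Bach-flat metrics. Part (5) is proved in [TV2] by a bubble-tree analysis. Carron [C1] found a short proof of the $\epsilon$-regularity step, which we adopt.

### What is new

The main new ingredient is Proposition 3, an a priori inequality on a single smooth manifold. It replaces both stages of the volume argument, and it uses no topology and no limit spaces. Curvature decay then follows from an elementary Liouville lemma, and coordinates from two ordinary differential equations. Part (5) follows from Stokes' theorem. We use no Moser iteration, Kato inequality or bubble tree, and no result of [TV1, TV2, TV3, An, BKN].

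The only equations we need are
$$R\ \text{is constant},\qquad \Delta Ric=Rm*Rm, \tag{1.2}$$
where $*$ denotes a fixed bilinear contraction. They hold in all three cases by standard identities [Be]. For constant $R$, commuting derivatives gives
$$\Delta R_{ij}=\nabla^k(\nabla_kR_{ij}-\nabla_iR_{kj})+Rm*Ric .$$
The bracket vanishes in case (b). Its divergence is a multiple of the Bach tensor modulo $Rm*Ric$, and the Bach tensor vanishes in case (a). In case (c) the Ricci form is harmonic, and (1.2) is its Weitzenböck formula. Our proof therefore also covers Bach-flat metrics of constant scalar curvature.

We obtain the volume bound in the following form. To my knowledge, the linear dependence on the energy is new.

**Theorem 2.** *Suppose $M$ satisfies (1.2) and*
$$\operatorname{Vol}B(x,s)\ge vs^4\qquad(x\in M,\ 0<s\le\operatorname{diam}M). \tag{1.3}$$
*Then $\operatorname{Vol}B(x,s)\le C\big(1+\int_M|Rm|^2\big)s^4$ for all $x$ and $s$. The constant $C$ depends only on $v$ and the coefficients in (1.2).*

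The background results we use are linear elliptic regularity [GT], basic properties of the cut locus, the standard bounds on injectivity and harmonic radius, and Cheeger–Gromov compactness. The last three are stated where they are used.

## 2. The volume inequality

Let $E$ be the trace-free Ricci tensor. Integrating the Riccati equation along geodesics, as in [PW], produces an error term linear in curvature. With only an $L^2$ bound, such a term in general costs a logarithm [C2]. When $R$ is constant, however, $\operatorname{div}E=0$. This gives a second formula, of Pohozaev–Schoen type [Sc], in which the same linear terms appear with the opposite sign.

**Proposition 3.** *There are absolute constants $\varepsilon\in(0,1)$ and $C$ with the following property. Let $M$ have constant scalar curvature, and let $Z\subset M$ consist of $N\ge1$ points. Put*
$$r=d(\cdot,Z),\qquad u=\tfrac12r^2,\qquad A_k=\{2^{k-1}<r<2^{k+1}\},\qquad \mathcal E=N+\int_M|E|^2 .$$
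*If $r^2|Rm|\le\varepsilon$ on $M$, then*
$$\operatorname{Vol}\{r<t\}\le C\mathcal E\,t^4\quad\text{for all }t>0, \tag{2.1}$$
$$\sum_{k\in\mathbb Z}\Big(2^{-4k}\int_{A_k}|\nabla^2u-g|\Big)^2\le C\mathcal E^2 . \tag{2.2}$$
*Here $\nabla^2u$ is the distributional Hessian, and the integral denotes total variation.*

*Proof.* We may assume $\mathcal E<\infty$. We use two standard facts about distance functions [MM].

First, the minimizing geodesics from $Z$, taken before their cut points, sweep out an open set $\Omega\subset M\setminus Z$ of full measure on which $r$ is smooth. There $dV=r^3j\,dr\,de$, where $e$ ranges over $N$ unit spheres of total measure $2\pi^2N$, and $j\to1$ as $r\to0$.

Second, $u$ is locally semiconcave. Hence
$$\nabla^2u=(g+H)\,dV-\sigma ,$$
where $H$ is smooth on $\Omega$ and locally integrable, and $\sigma$ is a nonnegative tensor-valued measure carried by the cut locus. Near $Z$, $u$ is smooth and $H=O(r^2)$.

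Put $h=\operatorname{tr}H$ and $d\mu=r^{-4}dV=j\,dr\,de/r$. A prime denotes the radial derivative. On $\Omega$ we have $H(\partial_r,\cdot)=0$, and the first variation and Riccati equations read
$$rj'=hj,\qquad (rH)'=-H^2-r^2Rm(\cdot,\partial_r)\partial_r . \tag{2.3}$$
The second equation gives $H\le\varepsilon g$. Therefore
$$h\le3\varepsilon,\qquad |H|\le|h|+6\varepsilon . \tag{2.4}$$
Fix $t>0$. Let $\chi(r)$ be $1$ on $[0,t]$, linear on $[t,2t]$, and $0$ on $[2t,\infty)$.

**First formula.** By (2.3), $rh'=-h-|H|^2-r^2Ric_{rr}$. Thus
$$r(e^{2h}j)'=-e^{2h}\big(h+2|H|^2+2r^2Ric_{rr}\big)j .$$
Along each geodesic, $\chi e^{2h}j$ is nonnegative and starts at $1$, so its derivative has integral at least $-1$. Since $\chi'\le0$,
$$\int\chi\,e^{2h}\big(h+2|H|^2+2r^2Ric_{rr}\big)\,d\mu\le2\pi^2N . \tag{2.5}$$
The integral converges absolutely, because the integrand is bounded by (2.4) and is $O(r^2)$ near $Z$.

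**Second formula.** Let $G=\chi\,(r^{-4}g-r^{-2}E)$. For small $\varepsilon$ we have $G\ge\frac12\chi r^{-4}g$. Since $\operatorname{tr}E=0$ and $\operatorname{div}E=0$,
$$r^4\langle G,g+H\rangle=\chi\big(4+h-r^2\langle E,H\rangle\big),$$
$$r^4\langle\operatorname{div}G,\nabla u\rangle=r\chi'(1-r^2E_{rr})+\chi(-4+2r^2E_{rr}).$$
Pair the locally Lipschitz tensor $G$ with the measure $\nabla^2u$ on $\{r>s\}$, and integrate by parts. As $s\to0$, the boundary term $-\int_{r=s}G(\nabla u,\partial_r)$ tends to $-2\pi^2N$. We obtain
$$\int r|\chi'|(1-r^2E_{rr})\,d\mu+\int\langle G,\sigma\rangle+\int\chi\big(-h-2r^2E_{rr}+r^2\langle E,H\rangle\big)d\mu=2\pi^2N . \tag{2.6}$$

**The sum.** Add (2.5) and (2.6). Since $Ric_{rr}=E_{rr}+R/4$, the coefficient of $\chi\,d\mu$ is
$$\underbrace{h(e^{2h}-1)+2e^{2h}|H|^2}_{q_1}\;+\;\underbrace{2(e^{2h}-1)r^2E_{rr}+r^2\langle E,H\rangle}_{q_2}\;+\;\tfrac12e^{2h}r^2R .$$

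Put $m=\min(|H|,|H|^2)$. Both terms of $q_1$ are nonnegative. If $|H|\le1$, then $|h|\le2$ and $q_1\ge2e^{-4}|H|^2$. If $|H|>1$, then (2.4) gives $h\le-|H|/2$, so $q_1\ge(1-e^{-1})|H|/2$. In both cases $q_1\ge m/30$.

Since $h$ is bounded above, $|e^{2h}-1|\le C|H|$. Hence
$$|q_2|\le Cr^2|E||H|\le m/60+Cr^4|E|^2 .$$
The last step uses Young's inequality where $|H|\le1$, and $r^2|E|\le C\varepsilon$ where $|H|>1$. Writing $d\nu=m\,d\mu+r^{-4}d|\sigma|$, we conclude that
$$t^{-4}\operatorname{Vol}\{t\le r<2t\}+\nu\{r<t\}\le C\mathcal E+C\int_M|R|\,r^{-2}dV . \tag{2.7}$$

Let $\Theta=\sup_t t^{-4}\operatorname{Vol}\{r<t\}$. Summing over dyadic annuli shows that $\Theta$ is also bounded by the right side of (2.7).

If $R=0$, the last term of (2.7) vanishes. If $R\ne0$, then $T=\sup r$ satisfies $|R|T^2\le C\varepsilon$. So $M$ is compact, $\Theta<\infty$, and
$$\int_M|R|\,r^{-2}dV\le2|R|T^2\Theta\le C\varepsilon\Theta .$$
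For small $\varepsilon$ this term can be absorbed. In both cases $\Theta\le C\mathcal E$, which is (2.1), and $\nu(M)\le C\mathcal E$.

Finally, $|H|\le m+\sqrt m$, so Cauchy–Schwarz gives
$$2^{-4k}\int_{A_k}|\nabla^2u-g|\le C\nu(A_k)+C\sqrt{\Theta\,\nu(A_k)}\le C\sqrt{\mathcal E\,\nu(A_k)} .$$
Squaring and summing gives (2.2). ∎

## 3. Choosing the finite set

The first lemma is a well-known argument of Akutagawa [Ak] and Carron.

**Lemma 4.** *If $C_S\le C_1$, then (1.3) holds with $v=v(C_1)>0$.*

*Proof.* Write $V(s)=\operatorname{Vol}B(x,s)$ and $v_0=(8C_1)^{-4}$. Suppose $V(s)\le\operatorname{Vol}(M)/16$, or that $M$ is noncompact. Apply (1.1) to $f=(s-d(x,\cdot))_+$ and absorb the last term by Hölder's inequality. This gives
$$\tfrac s2V(s/2)^{1/4}\le2C_1V(s)^{1/2}.$$
So $\vartheta(s)=V(s)/(v_0s^4)$ satisfies $\vartheta(s/2)\le\vartheta(s)^2$. If $\vartheta(s)<1$, iteration gives $\vartheta(2^{-k}s)\to0$, which is impossible at a smooth point.

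This settles the noncompact case. In the compact case it gives $V(s)\ge v_0\min(s,L)^4$, where $v_0L^4=\operatorname{Vol}(M)/16$. There are then at most $16$ disjoint balls of radius $L$, so $\operatorname{diam}M\le32L$. Take $v=32^{-4}v_0$. ∎

For the rest of this section assume (1.2) and (1.3). Constants depend only on $v$ and the coefficients in (1.2).

**Lemma 5.** *If $s\le\operatorname{diam}M$ and $|Rm|\le s^{-2}$ on $B(x,s)$, then $\operatorname{inj}(x)\ge cs$ and $|\nabla^kRm|(x)\le C(k)s^{-2-k}$ for all $k$.*

*Proof.* Scale so that $s=1$. By [CGT] and [JK], bounded curvature on $B(x,1)$ and a lower bound on its volume imply that $\operatorname{inj}(x)\ge c$, and that $B(x,c)$ has harmonic coordinates in which $g$ and $g^{-1}$ are bounded in $C^{1,1/2}$. In harmonic coordinates,
$$\begin{aligned}g^{kl}\partial_k\partial_l\,g&=-2Ric+\partial g*\partial g,\\ g^{kl}\partial_k\partial_l\,Ric&=\partial g*\partial Ric+(\partial^2g+\partial g*\partial g)*(\partial^2g+\partial g*\partial g).\end{aligned} \tag{3.1}$$
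The first equation bounds $g$ in $W^{2,q}$ for all $q<\infty$. Suppose $g$ is bounded in $W^{k,q}$ for all $q$, where $k\ge2$. On smaller balls, the second equation bounds $Ric$ in $W^{k,q}$, and then the first bounds $g$ in $W^{k+1,q}$. The lemma follows by induction. ∎

**Lemma 6.** *Suppose $\int|Rm|^2\le\Lambda$, and let $p\in M$. There is a set $Z\ni p$ of at most $1+C\Lambda$ points such that $d(\cdot,Z)^2|Rm|\le\varepsilon$.*

*Proof.* Define $s(x)\in(0,\infty]$ by $s(x)=\frac13(\varepsilon/|Rm|(x))^{1/2}$. Call $B_x=B(x,s(x))$ *admissible* if $s(x)$ is finite and at most $\operatorname{diam}M$.

Following [C1], we first show that each admissible ball has $\int_{B_x}|Rm|^2\ge c$. Let $y$ maximize $(s(x)-d(x,y))/s(y)$ on $\overline{B_x}$. The maximum is at least $1$. Hence $B_y\subset B_x$, and $s\ge s(y)/2$ on $B(y,s(y)/2)$. Lemma 5 gives $|\nabla Rm|\le Cs(y)^{-3}$ on $B(y,s(y)/4)$. So $|Rm|\ge\frac12|Rm|(y)$ on a ball of radius $c's(y)$ about $y$, and (1.3) proves the claim.

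Since $|Rm|^2$ is integrable, the radii of admissible balls have a positive lower bound. Choose admissible balls one at a time. Each is to be disjoint from the earlier ones, with radius at most twice the infimum of the radii still available. The process stops after at most $C\Lambda$ steps. Let $Z$ consist of $p$ and the chosen centers.

If $B_x$ is admissible, the first chosen ball that meets it has radius at most $2s(x)$. Thus $d(x,Z)\le3s(x)$. This inequality is trivial when $B_x$ is not admissible, and it is the required bound. ∎

*Proof of Theorem 2.* Take $Z\ni x$ from Lemma 6. Since $B(x,s)\subset\{r<s\}$, the theorem follows from (2.1). ∎

## 4. The limit and its tangent cones

Consider a proper length space $X$ with a finite subset $S$ containing the base point, such that $X^\circ=X\setminus S$ is a smooth Riemannian four-manifold. Put $r=d(\cdot,S)$. Call $(X,S)$ *controlled* if
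$$vs^4\le\operatorname{Vol}B(x,s)\le Vs^4\ \ (s\le\operatorname{diam}X),\qquad \operatorname{inj}\ge c_0r,\qquad |\nabla^kRm|\le C(k)r^{-2-k}, \tag{4.1}$$
where $0<c_0<1$. These conditions are scale invariant.

We use the following standard compactness statement. Take a sequence of controlled spaces $(X_i,S_i,p_i)$ with uniform constants, with $\#S_i$ bounded, and with diameters bounded below. Then a subsequence converges to a controlled space $(X,S,p)$ in this sense:

- The convergence is pointed Gromov–Hausdorff, and $S$ is the limit of the points of $S_i$ that stay at bounded distance from $p_i$.
- It is realized on an exhaustion of $X^\circ$ by embeddings $\Phi_i$ with $\Phi_i^*g_i\to g$ in $C^\infty_{loc}$.
- For fixed $a,b>0$, the image of $\Phi_i$ eventually contains $\{r_i\ge a\}\cap B(p_i,b)$. The rest of $B(p_i,b)$ lies in boundedly many balls of radius $a$, of total volume $O(a^4)$.

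Indeed, the two volume bounds give the packing bound in Gromov's precompactness theorem. The other bounds give local Cheeger–Gromov convergence away from $S$; see [Pe, Chapter 11].

Now take the sequence in Theorem 1. We may assume all $g_i$ lie in the same class (a), (b) or (c). Choose $Z_i\ni p_i$ by Lemma 6. By Lemma 4, Theorem 2, and Lemma 5 with $s=r/2$, the spaces $(M_i,Z_i)$ are uniformly controlled. Also $\lambda\le V(\operatorname{diam}M_i)^4$. So a subsequence converges to a controlled space $(X,S,p)$.

On $X^\circ$, (1.2) holds and $\int|Rm|^2\le\Lambda$. The series (2.2) for $u=r^2/2$ is finite on $X^\circ$ as well. This is because $u_i\circ\Phi_i\to u$ locally uniformly, and total variation on open sets is lower semicontinuous under convergence of distributions.

**Lemma 7.** *Let $o\in S$. Let $s_j\to0$, or let $s_j\to\infty$ with $X$ noncompact. A subsequence of $(X,s_j^{-2}g,o)$ converges to a space $Y$ such that $Y^\circ$ is a finite disjoint union of flat cones $(\mathbb R^4\setminus\{0\})/\Gamma$, on which $r=|x|$.*

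*Proof.* A subsequence converges to a controlled space $(Y,\{o\})$. The tails of $\int|Rm|^2$ and of the series (2.2) tend to zero. So $Y^\circ$ is flat, and $\nabla^2u=g$ on it in the sense of distributions. In particular $u$ is smooth. Since $r$ is a distance function, $|\nabla r|=1$.

The flow of $\nabla u=r\nabla r$ multiplies $r$ by $e^t$ and $g$ by $e^{2t}$. It is complete because the sets $\{a\le r\le b\}$ are compact. Hence $g=dr^2+r^2g_\Sigma$ over the closed manifold $\Sigma=\{r=1\}$. Flatness means that $\Sigma$ has constant curvature $1$. ∎

We next smooth $r$. Fix a smooth function $\psi\ge0$ that equals $1$ near $0$ and is supported in $[0,c_0/4)$. On $X^\circ$ put
$$\rho(x)=\kappa\int\psi\Big(\frac{d(x,y)}{r(y)}\Big)\,r(y)^{-3}\,dV(y).$$
The integrand is smooth in $x$ by the injectivity radius bound. On the cones of Lemma 7 the integration takes place in a Euclidean ball. By scaling and rotation invariance the result there is a fixed multiple of $|x|$, and we choose $\kappa$ to make it $|x|$.

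Differentiating under the integral shows that $\rho/s_j\to|x|$ in $C^\infty_{loc}$ along every convergent sequence in Lemma 7. Consequently, as $r\to0$ or $r\to\infty$, and with $\xi=\rho\nabla\rho/|\nabla\rho|^2$,
$$\rho/r\to1,\quad|\nabla\rho|\to1,\quad|\nabla^2(\tfrac12\rho^2)-g|\to0,\quad|\nabla\xi-I|\to0,\quad|\nabla^k\xi|=O(\rho^{1-k}). \tag{4.2}$$

Thus $\rho:X^\circ\to(0,\infty)$ is proper. For small $a<1$ and large $b>1$, it has no critical points in $\{\rho\le a\}$ or $\{\rho\ge b\}$. These sets have finitely many components, which we call *inner* and *outer ends* respectively. Each inner end converges to a point of $S$.

On an end put $t=|\log\rho|$. The flow of $\xi$ identifies the end with $\Sigma\times[t_0,\infty)$, where
$$\rho=e^{\pm t},\qquad\xi=\pm\partial_t .$$
The upper sign is for outer ends. By Lemma 7 and the smooth convergence of $\rho$, the cross-section $\Sigma$ is diffeomorphic to some $S^3/\Gamma$.

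## 5. Curvature decay

As in [CT, St, AV], we compare with a linear problem on the flat cone. We apply the comparison to the curvature tensor itself, so no gauge is needed.

**Lemma 8.** *Let $T$ be a smooth field of algebraic curvature tensors on $\mathbb R^4\setminus\{0\}$ that is integrable near $0$ and tends to $0$ at infinity. Suppose that $T$ satisfies the second Bianchi identity, and that its Ricci contraction $F$ is harmonic with constant trace. Then $T=0$.*

*Proof.* A distribution supported at $0$ is a finite sum of derivatives of $\delta_0$. If it is also a sum of $k$-th derivatives of locally integrable functions, only derivatives of order less than $k$ occur. To see this, test it against a monomial of degree at least $k$, cut off at radius $s$, and let $s\to0$.

Fix the last two indices of $T$ to get a two-form $\omega$, which is closed away from $0$. Then $d\omega=c\,\delta_0$ for a constant three-form $c$, and $d^2\omega=0$ forces $c=0$. So the Bianchi identity and its contractions hold on all of $\mathbb R^4$. In particular $\operatorname{div}F=0$ there.

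Similarly, $\Delta F_{ij}=a_{ij}\delta_0+b_{ijk}\partial_k\delta_0$. Taking the divergence gives $a=0$ and $b_{ijk}=-b_{kji}$. A tensor that is symmetric in $i,j$ and skew in $i,k$ vanishes. So $F$ is harmonic on $\mathbb R^4$, and its decay gives $F=0$.

The contracted Bianchi identity now shows that each $\omega$ is also coclosed on $\mathbb R^4$. It is therefore harmonic, and hence zero. ∎

**Proposition 9.** *On each end $U$, $\rho^{2+k}|\nabla^kRm|=O(e^{-\tau t})$ for all $\tau<2$ and $k\ge0$.*

*Proof.* By (1.2) and the Bianchi identity, $T=Rm$ solves the linear system
$$\Delta Ric(T)=Rm*T,\qquad\Delta T=g*\nabla^2Ric(T)+Rm*T .$$
Its coefficients are controlled at scale $r$ by (4.1). Applying interior estimates to the two equations in turn gives
$$r(x)^k|\nabla^kRm|(x)\le C(k)\sup_{B(x,r(x)/2)}|Rm| . \tag{5.1}$$
So it suffices to treat $k=0$ and $0<\tau<2$.

The function $f=\rho^2|Rm|$ is bounded. For $\eta>0$, the quotient $f/(e^{-\tau t}+\eta e^{\tau t})$ therefore attains its maximum on $U$ at some point $x_\eta$. If these maxima stay bounded as $\eta\to0$, we are done.

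Otherwise, along a sequence $\eta\to0$ we have $f(x_\eta)>0$ and $t(x_\eta)\to\infty$. By maximality,
$$f\le f(x_\eta)\,e^{\tau|t-t(x_\eta)|}\quad\text{on }U .$$
Rescale the metric by $\rho(x_\eta)^{-2}$, and divide its curvature tensor by $f(x_\eta)$. By Lemma 7 and (5.1), a subsequence converges smoothly on a flat cone. Lift the limit to a tensor $T$ on $\mathbb R^4\setminus\{0\}$. It has norm $1$ at some point, and
$$|T|\le\max\big(|x|^{-2-\tau},|x|^{-2+\tau}\big).$$
It satisfies the Bianchi identity and has constant scalar contraction. Its Ricci contraction is harmonic, because the rescaled curvature tends to zero. This contradicts Lemma 8. ∎

## 6. Coordinates

**Proposition 10.** *After removing a compact subset, each end is diffeomorphic to $D/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$, and for all $\tau<2$ and $k\ge0$:*

- *for an outer end, $D=\{|x|>b'\}$ and $\partial^k(g-\delta)=O(|x|^{-\tau-k})$;*
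- *for an inner end, $D=\{0<|x|<a'\}$ and $\partial^k(g-\delta)=O(|x|^{\tau-k})$.*

*Proof.* We construct an almost parallel coframe and integrate it. Work on the universal cover $S^3\times[t_0,\infty)$, with deck group $\Gamma$. Use product charts coming from a fixed finite atlas of $S^3$. Write $f=O_*(w)$ if the components of $f$ and all their partial derivatives are $O(we^{\eta t})$ for every $\eta>0$.

**Step 1: a coframe.** Choose an orthonormal coframe $\theta=(\theta^1,\dots,\theta^4)$ along $t=t_0$, and extend it by parallel transport along the $t$-lines. Its connection form $\alpha$ satisfies $\alpha(\partial_t)=0$ and $d\theta=-\alpha\wedge\theta$. Taking Lie derivatives gives
$$\partial_t\theta=\pm L\theta,\qquad\partial_t\alpha=K\theta . \tag{6.1}$$
Here $L$ and $K$ are the frame components of $\nabla\xi$ and $Rm(\partial_t,\cdot)$. By (4.2) and Proposition 9,
$$L\to I,\qquad|\nabla^kL|=O(\rho^{-k}),\qquad|\nabla^kK|=O(\rho^{-1-k}e^{-\tau t}).$$
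We claim that
$$\theta=O_*(\rho),\qquad\theta^{-1}=O_*(\rho^{-1}),\qquad\partial_t\alpha=O_*(e^{-2t}). \tag{6.2}$$

The bounds without derivatives follow from (6.1) and $L\to I$. Suppose the bounds hold for derivatives of order less than $k$. Those derivatives of $\alpha$ are then bounded. The frame components of any tensor $T$ satisfy $dT=(\nabla T)\theta+\alpha*T$. Iterating this identity gives
$$\partial^lL=O(e^{\eta t}),\qquad\partial^lK=O(\rho^{-1}e^{(\eta-2)t})\qquad(l\le k).$$
Differentiating the first equation of (6.1) now gives
$$\partial_t(\rho^{-1}\partial^k\theta)=\pm(L-I)\,\rho^{-1}\partial^k\theta+O(e^{\eta t}).$$
Gronwall's inequality gives the bound for $\partial^k\theta$, and hence for $\partial^k\theta^{-1}$. The second equation of (6.1) gives the bound for $\partial^k\partial_t\alpha$. This proves (6.2).

Thus $\alpha=\alpha_\infty+O_*(e^{-2t})$ for a connection $\alpha_\infty$ on $S^3$, which is flat by Proposition 9. Since $S^3$ is simply connected, a $t$-independent rotation of $\theta$ makes $\alpha_\infty=0$. An orthonormal coframe that is parallel along the $t$-lines and has $\alpha\to0$ is unique up to a constant orthogonal matrix. So $\gamma^*\theta=\pi(\gamma)\theta$ for a representation $\pi:\Gamma\to O(4)$.

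**Step 2: integration.** We now have $d\theta=O_*(\rho e^{-2t})$, which decays exponentially on both kinds of end. The equivariant one-form
$$\omega=-\int_t^\infty\iota_{\partial_t}d\theta\;dt'=O_*(\rho e^{-2t})$$
satisfies $d\omega=d\theta$ by Cartan's formula. Hence $\theta-\omega=dx$ for a map $x$ to $\mathbb R^4$, and
$$dx=(I-P)\theta,\qquad P=O_*(e^{-2t}). \tag{6.3}$$
On an inner end $dx$ decays exponentially, and we normalize $x\to0$ as $t\to\infty$. On an outer end we give $x$ mean zero on $t=t_0$. In both cases $x\circ\gamma=\pi(\gamma)x$.

**Step 3: $x$ is a chart.** Let $y=\theta(\xi)$, so that $|y|/\rho\to1$. By (6.1) and (6.3), $\xi y=Ly$ and $\xi x=(I-P)y$. So $\partial_t(x-y)=o(\rho)$. Integrate from $t_0$ on an outer end, and from $\infty$ on an inner end. This gives $x-y=o(\rho)$, and hence $|x|/\rho\to1$.

Increase $t_0$ so that $x$ is a local diffeomorphism with $\frac12\le|x|/\rho\le2$. Choose $D$ as in the statement, disjoint from the image of $\{t=t_0\}$. Then $x^{-1}(D)\to D$ is a proper local diffeomorphism, hence a covering. As $D$ is simply connected, each component of $x^{-1}(D)$ maps diffeomorphically onto $D$. Each component therefore meets the connected set $\{t>t_1\}$, which lies in $x^{-1}(D)$ for large $t_1$. So there is just one component.

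It follows that $\pi$ is faithful and that $\pi(\Gamma)$ acts freely on $S^3$. It lies in $SO(4)$, because every orientation-reversing element of $O(4)$ fixes a nonzero vector. Finally, (6.2) and (6.3) give $g_{ab}-\delta_{ab}=O_*(e^{-2t})$ for the components of $g$ in the chart $x$, and $\partial/\partial x^a=O_*(\rho^{-1})$. These imply the stated estimates. ∎

## 7. Proof of Theorem 1

### Parts (1) and (3)

Part (3) is Proposition 10 for the outer ends.

On an inner end we finish with harmonic coordinates, as in [BKN, TV2]. Proposition 10 shows that the lifted metric extends over $0$, with $g\in W^{2,q}$ for all $q<\infty$ and $Ric\in W^{1,2}$. Solve $\Delta_gy=0$ on a small ball $\{|x|<s\}$, with $y=x$ on the boundary. The solution is in $W^{3,q}_{loc}$, and it is equivariant by uniqueness. After scaling to the unit ball, $g\to\delta$ in $C^{1,1/2}$ as $s\to0$, so $y\to x$ in $C^2$. Hence for small $s$, $y-y(0)$ is an equivariant harmonic chart.

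In this chart we still have $g\in W^{2,q}$ and $Ric\in W^{1,2}$. A point has zero $W^{1,2}$-capacity, so (3.1) holds weakly across $0$. The second equation puts $Ric$ successively in $W^{2,2}$, $W^{2,4}$ and every $W^{2,q}$. The induction in Lemma 5 then shows that $g$ is smooth.

Every component of $X^\circ$ contains an inner end, since it contains a shortest path to $S$ minus its endpoint. So there are finitely many components. Adding one point for each inner end makes each of them an orbifold. The space $X$ is obtained by identifying the added points that lie over the same point of $S$. Thus $X$ is a multi-fold.

After passing to a subsequence, the orientations in case (a) and the parallel complex structures in case (c) converge on $X^\circ$. So $g$ has the same class as the $g_i$ there. Conditions (a) and (b) extend over the origin of each orbifold chart by continuity.

In case (c), $J$ is bounded and parallel for a smooth metric on the punctured chart. Its first derivatives are thus bounded, so it extends over $0$, and $\nabla J=0$ makes the extension smooth. The group $\Gamma$ preserves $J$. Averaging holomorphic coordinates makes its action linear and unitary. So the pieces are Kähler orbifolds. This proves (1).

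### Part (2)

Here and in (4) we use cutoff functions as in [TV2]. Pass to a subsequence with $\operatorname{Vol}(M_i)\to W\in[\lambda,\infty]$. Then $\operatorname{Vol}(X)\le W$.

Let $X_1$ be a compact piece. Let $f_s=\min\{1,(r/s-1)_+\}$ on $X_1$, and $f_s=0$ elsewhere. It has compact support in $X^\circ$, and $\|\nabla f_s\|_2\le Cs$ by (4.1). Transplant $f_s$ to $M_i$ and apply (1.1). Letting $i\to\infty$ and then $s\to0$ gives
$$\operatorname{Vol}(X_1)^{1/4}\le W^{-1/4}\operatorname{Vol}(X_1)^{1/2}.$$
Hence $\operatorname{Vol}(X)\le W\le\operatorname{Vol}(X_1)<\infty$, and there is no other piece.

### A domain around a singular point

Fix $z\in S$, and let $U_1,\dots,U_n$ be the inner ends converging to $z$. The space $X$ is an orbifold at $z$ when $n=1$. Choose $z_i\in M_i$ converging to $z$. Take $s$ small and then $i$ large, and put
$$\Sigma_l=\Phi_i\big(U_l\cap\{\rho=s\}\big),\qquad D_i=B(z_i,0.7s)\cup\bigcup_l\Phi_i\big(U_l\cap\{s/2\le\rho\le s\}\big).$$

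The sets $\Phi_i(U_l\cap\{s/4<\rho<2s\})$ cover the annulus $\{0.4s\le d(z_i,\cdot)\le1.5s\}$. On them, $\rho\circ\Phi_i^{-1}$ is within $s/100$ of $d(z_i,\cdot)$. So $D_i$ is a compact smooth domain whose boundary components are $\Sigma_1,\dots,\Sigma_n$. It is connected, because each collar meets the ball. By (4.2) and smooth convergence, $\phi=(\rho^2-s^2)\circ\Phi_i^{-1}$ is a strictly convex defining function near $\partial D_i$.

### Part (4)

Suppose $b_1(M_i)=0$ and $n\ge2$. The closed two-sided hypersurface $\Sigma_1$ separates $M_i$ into two sides, since otherwise a loop would cross it exactly once. One side contains $\Phi_i(U_1\cap\{s<\rho\le a\})$. The other contains $D_i\setminus\Sigma_1$, and hence $\Phi_i(U_2\cap\{s\le\rho\le a\})$.

Any fixed path in $X^\circ$ avoids $\{\rho=s\}$ for small $s$. So $U_1$ and $U_2$ lie in different pieces. Both pieces are noncompact by (2), and $X$ has more than one end.

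Suppose that $M_i$ is closed or one-ended for infinitely many $i$. For these $i$, one side $Q$ is relatively compact and has $\operatorname{Vol}(Q)\le\frac12\operatorname{Vol}(M_i)$. Cut off its indicator function in the collar $\Phi_i(U_1\cap\{s/2<\rho<2s\})$. This gives $f$, vanishing outside $Q$, with $\|\nabla f\|_2\le Cs$.

We have $f=1$ on $\Phi_i(U_l\cap\{a/2\le\rho\le a\})$ for $l=1$ or $l=2$. So $\|f\|_4\ge c>0$, with $c$ independent of $s$. But (1.1) and Hölder's inequality give
$$(1-2^{-1/4})\|f\|_4\le C_1\|\nabla f\|_2\le Cs .$$
This is a contradiction for small $s$, and (4) follows.

### Part (5)

We show that $\partial D_i$ is connected. This is a special case of a theorem of Kohn and Rossi [KR], and on a Kähler surface it has a short proof.

Write $d^cf=-df\circ J$. For $w\neq0$, strict convexity gives
$$dd^c\phi(w,Jw)=\nabla^2\phi(w,w)+\nabla^2\phi(Jw,Jw)>0 .$$
Hence $\beta=d^c\phi|_{\partial D_i}$ satisfies $\beta\wedge d\beta>0$ in the boundary orientation.

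Suppose $n\ge2$. Let $f$ be harmonic on $D_i$, equal to $1$ on $\Sigma_1$ and to $0$ on the other boundary components. Along the boundary $df=\ell\,d\phi$ for some function $\ell$, so $d^cf$ restricts to $\ell\beta$. The real $(1,1)$-form $dd^cf$ is trace-free, and hence anti-self-dual. By Stokes' theorem,
$$-\int_{D_i}|dd^cf|^2=\int_{D_i}dd^cf\wedge dd^cf=\int_{\partial D_i}\ell^2\,\beta\wedge d\beta .$$
The left side is nonpositive, so $\ell=0$. Then $\int_{D_i}|\nabla f|^2=\int_{\partial D_i}f\,\partial_\nu f=0$. So $f$ is constant on the connected domain $D_i$, a contradiction.

Thus $n=1$ at every point of $S$, and $X$ is a Kähler orbifold. This completes the proof of Theorem 1. ∎
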